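\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{algorithm}
\usepackage{algpseudocode}
\usepackage[round]{natbib}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\newcommand{\fro}[1]{\|#1\|_{\rm F}}
\newcommand{\op}[1]{\|#1\|}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\OO}{\mathbb{O}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\svd}{\mathsf{svd}}
\newcommand{\Up}{U_{\perp}}
\newcommand{\eqd}{\stackrel{d}{=}}
\renewcommand{\hat}{\widehat}
\renewcommand{\tilde}{\widetilde}

\begin{document}

\title{Federated PCA for Spiked Covariance Matrices:\\ A Short Proof of the Optimal Rate}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In federated principal component analysis, a server estimates a principal subspace from privatized summaries prepared by its clients. The main theorem of Li, Cai, Xia and Zhang (2024) states that, in the Gaussian spiked model, a weighted average of the clients' projectors attains a squared error of order the harmonic mean of the local rates divided by the number of clients. The bound holds with exponentially high probability and in expectation. Its proof composes three infinite perturbation series.

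We give a short proof of the full theorem that uses no series. Our version allows arbitrary weights, has explicit constants, and drops the logarithmic conditions on the dimension and the sample sizes.

The server's error is controlled by one off-diagonal block of the averaged projector. Each client's contribution to that block is rotationally invariant, so Jensen's inequality compares the squared norm of the block with a chi-squared variable. Beyond textbook facts, the only result used without proof is the standard tail bound for the extreme singular values of a Gaussian matrix.
\end{abstract}

\section{Introduction}

Principal component analysis (PCA) summarizes high-dimensional observations by the leading eigenspace of their covariance matrix. The spiked model \citep{johnstone2001} is a standard setting in which to ask how accurately this eigenspace can be recovered.

When the observations are sensitive, the estimate may be required to satisfy differential privacy \citep{dwork2006}. When they are also held by different institutions, each institution has to privatize its own estimate before sharing it. The party that combines these estimates then faces sampling noise and privacy noise, at levels that vary from one client to the next.

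\citet{li2024} studied this federated problem. Their estimator takes three spectral decompositions in succession: one of the local sample covariance matrix, one after privacy noise has been added, and one of a weighted average at the server. Their main theorem, Theorem~1 of that paper, says that the reciprocals of the local squared error rates add up. To prove it, they expand each decomposition by the representation formula of \citet{xia2021} and substitute the three series into one another. They then sort the resulting multi-indices by their pattern of repetitions, and treat the terms with smooth cutoffs, Gaussian concentration and decoupling.

This paper proves the same theorem from just two properties of a client's output: it is close to the truth in spectral norm, and its law is unchanged by rotations of the noise subspace. Neither property requires an expansion.

\subsection{Problem formulation}

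Let $\OO^{p\times r}$ denote the $p\times r$ matrices with orthonormal columns. The class $\Theta(\lambda,\sigma^2)$ consists of the covariance matrices
\[
\Sigma=U\Lambda U^\top+\sigma^2I_p,\qquad U\in\OO^{p\times r},\quad \Lambda={\rm diag}(\lambda_1,\dots,\lambda_r),\quad c_0\lambda\le\lambda_r\le\dots\le\lambda_1\le C_0\lambda,
\]
where $\lambda,\sigma>0$ and $c_0,C_0>0$ are universal constants. Enlarging the class if necessary, we take $c_0\le1\le C_0$. The target is the projector $P=UU^\top$. There is nothing to estimate when $r=p$, so we assume $d:=p-r\ge1$ and fix $\Up\in\OO^{p\times d}$ with $U^\top\Up=0$.

Client $j\in[m]$ holds a matrix $X^{(j)}\in\RR^{p\times n_j}$ and has privacy parameters $\eps_j>0$ and $\delta_j\in(0,1)$. The columns of all these matrices are independent $N(0,\Sigma)$ vectors. With $\rho=\sigma^2/\lambda$, put
\begin{equation}\label{eq:rate}
u_j=(\rho+\sqrt\rho)\left(\sqrt{\frac p{n_j}}+\frac{p\sqrt{(r+\log n_j)\log(2.5/\delta_j)}}{n_j\eps_j}\right),\qquad \Psi_j=\sqrt r\,u_j .
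\end{equation}
Thus $\Psi_j$ is the local rate denoted by $\tilde\Psi_0(n_j,\eps_j,\delta_j)$ in \citet{li2024}.

We write $\op{\cdot}$ and $\fro{\cdot}$ for the spectral and Frobenius norms, and $s_k(\cdot)$ for the $k$-th largest singular value. A matrix is \emph{standard Gaussian} if its entries are independent $N(0,1)$ variables. For any orthogonal projector $P'$ of rank $r$, the usual principal angle identities read
\begin{equation}\label{eq:angles}
\op{P'-P}=\op{(I-P')U},\qquad \fro{P'-P}^2=2\fro{(I-P')U}^2 .
\end{equation}

\subsection{Main contribution}

For the estimator $\hat P$ of \citet{li2024} with any fixed weights $w_1,\dots,w_m$, and under weaker hypotheses than theirs, we prove
\[
\fro{\hat P-P}^2\lesssim\sum_{j=1}^m w_j^2\Psi_j^2\qquad\text{with probability at least }1-6\sum_{j=1}^m e^{-(n_j\wedge p)/32}.
\]
The choice $w_j\propto\Psi_j^{-2}$ gives their rate $1/\sum_j\Psi_j^{-2}$. Their bound in expectation follows in a few lines and needs no separate analysis.

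The contribution is the proof. Once the right symmetry is used, the three decompositions can be treated one at a time, and the exponential tail comes from a single moment generating function. We use no lemma of \citet{li2024}. Their privacy guarantee, covariance estimator and minimax lower bound are separate results, which we neither use nor reprove.

\subsection{Related work}

The local private estimator and its rate go back to \citet{cai2024}. Averaging local projectors, without privacy, was analyzed by \citet{fan2019}, whose argument is the closest precursor of ours. They use sign symmetry to show that the mean of a local projector has the correct eigenvectors, and then apply the Davis--Kahan theorem around that mean. A similar symmetry argument for Gaussian sketches is due to \citet{chen2016}. The result of \citet{fan2019} is a sub-exponential bound on the Frobenius error, and the multi-task bounds of \citet{liu2026} have the same type of tail. At the confidence level $1-e^{-cp}$ required here when $n_j\ge p$, such a bound loses a factor of order $p$.

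\citet{lizhangzhou2025} use orthogonal invariance in the Gaussian spiked model to describe the mean projector, and they find the asymptotic variance of the averaged estimator. \citet{hu2026} give a bound for distributed PCA that reflects the individual spike strengths. \citet{li2024} themselves use the sign symmetry of the off-diagonal block to cancel terms in their series.

Our tools are classical. Lemma~\ref{lem:sin} is a residual form of the $\sin\Theta$ theorem of \citet{davis1970}. The blockwise estimates in Lemma~\ref{lem:local} are in the spirit of \citet{cai2018}. The comparison of Haar and Gaussian matrices behind Lemma~\ref{lem:sum} is due to \citet{marcus1981}; see also \citet[Theorem~2]{tropp2012}. We prove all three lemmas in full. What we add is the observation that this comparison applies directly to the one block that governs the server's error.

\subsection{Organization of the paper}

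Section~\ref{sec:main} recalls the algorithm, states the theorem and sketches the argument. Section~\ref{sec:disc} comments on its scope. The complete proof is in Appendices~\ref{sec:proofs} and~\ref{sec:tech}.

\section{Optimal Federated PCA by Rotational Invariance}\label{sec:main}

Algorithm~\ref{alg} is the PCA part of Algorithm~1 in \citet{li2024}, written in terms of projectors. Here $\svd_r(A)$ is the orthogonal projector onto the span of the $r$ leading left singular vectors of $A$. The matrix $Z_j$ is symmetric Gaussian noise, with variance $\alpha_j^2$ off the diagonal and $2\alpha_j^2$ on it, exactly as in that paper.

\begin{algorithm}[ht]
\caption{Federated private PCA \citep{li2024}}\label{alg}
\begin{algorithmic}
\State \textbf{Input:} data $X^{(j)}$, parameters $(\eps_j,\delta_j)$, and fixed weights $w_j>0$ with $\sum_jw_j=1$.
\For{$j=1,\dots,m$} \Comment{client $j$}
\State Compute $\hat\Sigma_j=X^{(j)}X^{(j)\top}/n_j$ and $\tilde P_j=\svd_r(\hat\Sigma_j)$.
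\State Draw a $p\times p$ standard Gaussian $N_j$, independently of everything else, and set
\[
Z_j=\frac{\alpha_j}{\sqrt2}(N_j+N_j^\top),\qquad
\alpha_j^2=\frac{8\rho(\rho+1)\,p\,(r+\log n_j)\log(2.5/\delta_j)}{n_j^2\eps_j^2}.
\]
\State Release $P_j=\svd_r(\tilde P_j+Z_j)$.
\EndFor
\State \textbf{Output:} $\hat P=\svd_r(\bar P)$, where $\bar P=\sum_jw_jP_j$. \Comment{server}
\end{algorithmic}
\end{algorithm}

Throughout, we use the universal constants
\[
K=24+\frac{32\sqrt{C_0}}{c_0},\qquad c_1=\frac1{4K},\qquad C_2=96K^2+12 .
\]
The first lemma contains everything we need to know about a single client.

\begin{lemma}\label{lem:local}
Let $\Sigma\in\Theta(\lambda,\sigma^2)$, $n_j\ge16r$ and $u_j\le c_1$. Then
\begin{enumerate}
\item[\rm(a)] $O\,\Up^\top P_jU\eqd\Up^\top P_jU$ for every fixed $O\in\OO^{d\times d}$;
\item[\rm(b)] $\op{P_j-P}\le Ku_j$ with probability at least $1-5e^{-(n_j\wedge p)/32}$.
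\end{enumerate}
\end{lemma}

These two properties determine the rate at the server.

\begin{theorem}\label{thm:main}
Let $\Sigma\in\Theta(\lambda,\sigma^2)$, and suppose that $n_j\ge16r$ and $\Psi_j\le c_1\sqrt r$ for all $j\in[m]$. With probability at least $1-6\sum_{j=1}^me^{-(n_j\wedge p)/32}$, the output of Algorithm~\ref{alg} satisfies
\begin{equation}\label{eq:hp}
\fro{\hat P-P}^2\le\Big(C_2\sum_{j=1}^mw_j^2\Psi_j^2\Big)\wedge(2r).
\end{equation}
If in addition $(\lambda/\sigma^2)\sum_{j=1}^mn_j\le e^{\min_j(n_j\wedge p)/64}$, then
\begin{equation}\label{eq:exp}
\EE\fro{\hat P-P}^2\le\Big(C_2\sum_{j=1}^mw_j^2\Psi_j^2\Big)\wedge(2r).
\end{equation}
In particular, for $w_j=\Psi_j^{-2}/\sum_k\Psi_k^{-2}$, both right-hand sides equal
\[
\frac{C_2}{\sum_{j=1}^m\Psi_j^{-2}}\wedge(2r).
\]
\end{theorem}

This contains Theorem~1 of \citet{li2024}, with their constant $c_2$ equal to $1/64$. That theorem has the same smallness condition on $\Psi_j$, the same side condition for the expectation, and the failure probability $22\sum_je^{-c_2(n_j\wedge p)}$. In place of $n_j\ge16r$ it assumes $n_j\ge C_1(r\log n_j+\log^2n_j)$ and $p\ge C_1\log n_j$ for a large constant $C_1$. If $C_1\ge24$ and $n_j\ge2$, the first of these implies $n_j\ge16r$, and we do not need the second.\footnote{If some $n_j=1$, both assertions of their theorem are vacuous. The failure bound exceeds one, and $u_j\le c_1$ forces $\lambda/\sigma^2>4$, which violates the side condition.}

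It helps to see why a direct perturbation bound is not enough. The block $\Up^\top(P_j-P)\Up$ is positive semidefinite with trace $\fro{P_j-P}^2/2$, so its trace does not shrink under averaging. The full perturbation $\bar P-P$ therefore has a bias that persists as $m$ grows. This bias lies in the diagonal blocks, where it only narrows the spectral gap.

\begin{proof}[Proof sketch of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:local}(b), the gap between the diagonal blocks of $\bar P$ is at least $1/2$. The residual $\sin\Theta$ inequality then gives
\[
\fro{\hat P-P}^2\le8\,\Big\|\sum_{j=1}^mw_j\Up^\top P_jU\Big\|_{\rm F}^2 .
\]
By Lemma~\ref{lem:local}(a), multiplying the summands by independent Haar orthogonal matrices does not change the law of the sum. A Haar matrix is a multiple of the conditional mean of a Gaussian matrix given its polar factor. Jensen's inequality therefore compares the right-hand side with a constant times $d^{-1}\big(\sum_jw_j^2u_j^2\big)\chi^2_{dr}$. This is of order $\sum_jw_j^2\Psi_j^2$ outside an event of probability $e^{-dr/2}$.
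\end{proof}

\section{Discussions}\label{sec:disc}

The aggregation step never looks inside a client. It applies to any independent random projectors of rank $r$ that have the invariance in Lemma~\ref{lem:local}(a) and lie within known spectral distances, at most $1/4$, of $P$. A different rotation-equivariant privacy mechanism would thus require only a new bound for one client.

The argument does rely on invariance under all rotations of the noise subspace, which the Gaussian spiked model provides. For data that are only sign-symmetric, as in \citet{fan2019}, Lemma~\ref{lem:sum} does not apply, and we make no claim about exponential tails in that setting.

\begin{thebibliography}{99}

\bibitem[Cai et~al.(2024)]{cai2024}
T.~T. Cai, D.~Xia and M.~Zha.
Optimal differentially private PCA and estimation for spiked covariance matrices.
arXiv:2401.03820, 2024.

\bibitem[Cai and Zhang(2018)]{cai2018}
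T.~T. Cai and A.~Zhang.
Rate-optimal perturbation bounds for singular subspaces with applications to high-dimensional statistics.
\emph{Annals of Statistics}, 46(1):60--89, 2018.

\bibitem[Chen et~al.(2016)]{chen2016}
T.-L. Chen, D.~D. Chang, S.-Y. Huang, H.~Chen, C.~Lin and W.~Wang.
Integrating multiple random sketches for singular value decomposition.
arXiv:1608.08285, 2016.

\bibitem[Davidson and Szarek(2001)]{davidson2001}
K.~R. Davidson and S.~J. Szarek.
Local operator theory, random matrices and Banach spaces.
In \emph{Handbook of the Geometry of Banach Spaces}, Vol.~I, pages 317--366. North-Holland, 2001.

\bibitem[Davis and Kahan(1970)]{davis1970}
C.~Davis and W.~M. Kahan.
The rotation of eigenvectors by a perturbation. III.
\emph{SIAM Journal on Numerical Analysis}, 7(1):1--46, 1970.

\bibitem[Dwork et~al.(2006)]{dwork2006}
C.~Dwork, F.~McSherry, K.~Nissim and A.~Smith.
Calibrating noise to sensitivity in private data analysis.
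In \emph{Theory of Cryptography Conference}, pages 265--284, 2006.

\bibitem[Fan et~al.(2019)]{fan2019}
J.~Fan, D.~Wang, K.~Wang and Z.~Zhu.
Distributed estimation of principal eigenspaces.
\emph{Annals of Statistics}, 47(6):3009--3031, 2019.

\bibitem[Hu et~al.(2026)]{hu2026}
Y.~Hu, X.~Han and Q.~Yang.
Geometric fluctuations of the $\sin\Theta$ distance in high-dimensional principal subspace estimation.
arXiv:2609.07751, 2026.

\bibitem[Johnstone(2001)]{johnstone2001}
I.~M. Johnstone.
On the distribution of the largest eigenvalue in principal components analysis.
\emph{Annals of Statistics}, 29(2):295--327, 2001.

\bibitem[Li et~al.(2024)]{li2024}
J.~Li, T.~T. Cai, D.~Xia and A.~R. Zhang.
Federated PCA and estimation for spiked covariance matrices: optimal rates and efficient algorithm.
arXiv:2411.15660, 2024.

\bibitem[Li, Zhang and Zhou(2025)]{lizhangzhou2025}
Z.~Li, X.~Zhang and W.~Zhou.
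Few-round distributed principal component analysis: closing the statistical efficiency gap by consensus.
arXiv:2503.03123, 2025.

\bibitem[Liu and Weng(2026)]{liu2026}
D.~Liu and H.~Weng.
Robust multi-task learning for principal component analysis.
arXiv:2609.20733, 2026.

\bibitem[Marcus and Pisier(1981)]{marcus1981}
M.~B. Marcus and G.~Pisier.
\emph{Random Fourier Series with Applications to Harmonic Analysis}.
Princeton University Press, 1981.

\bibitem[Tropp(2012)]{tropp2012}
J.~A. Tropp.
A comparison principle for functions of a uniformly random subspace.
\emph{Probability Theory and Related Fields}, 153:759--769, 2012.

\bibitem[Xia(2021)]{xia2021}
D.~Xia.
Normal approximation and confidence region of singular subspaces.
\emph{Electronic Journal of Statistics}, 15(2):3798--3851, 2021.

\end{thebibliography}

\appendix

\section{Proofs}\label{sec:proofs}

\subsection{Proof of Theorem~\ref{thm:main}}

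By \eqref{eq:angles}, the inequality $\fro{\hat P-P}^2\le2r$ always holds, so only the first term of each minimum needs proof.

\medskip\noindent\textbf{Bound with high probability.}
Define the truncated blocks
\[
B_j=w_j\,\Up^\top P_jU\cdot\mathbf 1\big\{\op{\Up^\top P_jU}\le Ku_j\big\}.
\]
They are independent and satisfy $\op{B_j}\le Kw_ju_j$. Rotations preserve the spectral norm, so the $B_j$ inherit the invariance in Lemma~\ref{lem:local}(a). Hence Lemma~\ref{lem:local}(b) and Lemma~\ref{lem:sum} show that the event
\[
\calE=\Big\{\op{P_j-P}\le Ku_j\text{ for all }j\Big\}\cap\Big\{\Big\|\sum_jB_j\Big\|_{\rm F}^2\le12K^2\sum_jw_j^2\Psi_j^2\Big\}
\]
satisfies
\begin{equation}\label{eq:fail}
\PP(\calE^c)\le5\sum_je^{-(n_j\wedge p)/32}+e^{-dr/2}\le6\sum_je^{-(n_j\wedge p)/32}.
\end{equation}
The last step uses $dr\ge p-1\ge p/2$.

On $\calE$ no truncation takes place, because $\Up^\top P_jU=\Up^\top(P_j-P)U$. Thus $\Up^\top\bar PU=\sum_jB_j$. Moreover $\op{\bar P-P}\le Kc_1=1/4$, which gives $s_r(U^\top\bar PU)\ge3/4$ and $\op{\Up^\top\bar P\Up}\le1/4$. Lemma~\ref{lem:sin} applies to $\bar P$ with $g\ge1/2$ and yields, on $\calE$,
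\begin{equation}\label{eq:onE}
\fro{\hat P-P}^2\le8\,\Big\|\sum_jB_j\Big\|_{\rm F}^2\le96K^2\sum_jw_j^2\Psi_j^2 .
\end{equation}
This proves \eqref{eq:hp}.

\medskip\noindent\textbf{Bound in expectation.}
Let $q=\min_j(n_j\wedge p)$ and $M=\sum_ju_j^{-2}$. Since $\rho/n_j\le u_j^2\le1$, the side condition gives
\[
m\le M\le\rho^{-1}\sum_jn_j\le e^{q/64}.
\]
By \eqref{eq:fail}, $\PP(\calE^c)\le6me^{-q/32}\le6/M$. By Cauchy--Schwarz, $1=(\sum_jw_j)^2\le M\sum_jw_j^2u_j^2$. The contribution of $\calE^c$ to the expectation is therefore at most
\[
2r\,\PP(\calE^c)\le12r/M\le12\sum_jw_j^2\Psi_j^2 .
\]
Adding \eqref{eq:onE} proves \eqref{eq:exp}. The last assertion of the theorem follows by substituting the weights. \qed

\subsection{Proof of Lemma~\ref{lem:local}}

We drop the index $j$ everywhere except on $P_j$.

\medskip\noindent\textbf{Invariance.}
The orthogonal matrix $R=UU^\top+\Up O\Up^\top$ satisfies $R\Sigma R^\top=\Sigma$, so $(RX,RZR^\top)\eqd(X,Z)$. Almost surely the $r$-th and $(r+1)$-th singular values are distinct in both local decompositions. Replacing $(X,Z)$ by $(RX,RZR^\top)$ therefore replaces $\tilde P$ by $R\tilde PR^\top$, and then $P_j$ by $RP_jR^\top$. Since $R^\top U=U$ and $\Up^\top R=O\Up^\top$, part (a) follows.

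\medskip\noindent\textbf{The good event.}
Write $U^\top X=DG$ and $\Up^\top X=\sigma H$, where $D=(\Lambda+\sigma^2I_r)^{1/2}$. Then $G\in\RR^{r\times n}$ and $H\in\RR^{d\times n}$ are independent and standard Gaussian. Let $V=G^\top(GG^\top)^{-1/2}\in\OO^{n\times r}$, so that $G=GVV^\top$. Conditioning on $G$ shows that $HV$ is a $d\times r$ standard Gaussian matrix.

Put $a=\sqrt{p/n}$ and $t=\sqrt{n\wedge p}/4$. Because $n\ge16r$, we have $\sqrt r+t\le\min\{\sqrt n/2,\,2\sqrt p\}$. By five applications of Lemma~\ref{lem:gauss}, with probability at least $1-5e^{-(n\wedge p)/32}$,
\begin{equation}\label{eq:event}
\begin{gathered}
s_r(G)\ge\sqrt n\,\max\{\tfrac12,\,1-2a\},\qquad \op G\le2\sqrt n,\qquad \op H\le\sqrt n\,(1+2a),\\
\op{HV}\le2\sqrt p,\qquad \op N\le3\sqrt p .
\end{gathered}
\end{equation}
The rest of the proof takes place on this event.

\medskip\noindent\textbf{Sampling error.}
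From \eqref{eq:event}, $s_r(G)^2/n\ge\max\{1/4,\,1-4a\}$. The three blocks of $\hat\Sigma$ thus satisfy
\begin{align*}
s_r(U^\top\hat\Sigma U)&\ge(\lambda_r+\sigma^2)\,s_r(G)^2/n\ge c_0\lambda/4+\sigma^2(1-4a),\\
\op{\Up^\top\hat\Sigma\Up}&=\sigma^2\op H^2/n\le\sigma^2(1+2a)^2,\\
\op{\Up^\top\hat\Sigma U}&=\sigma\op{(HV)(GV)^\top D}/n\le4a\sigma\sqrt{C_0\lambda+\sigma^2}\le4\sqrt{C_0}\,\lambda u ,
\end{align*}
where the last inequality uses $(\rho+\sqrt\rho)a\le u$. That same bound gives $\rho a\le u$ and $\rho a^2\le u^2\le u$. Since $u\le c_1\le c_0/96$, the gap in Lemma~\ref{lem:sin} for $A=\hat\Sigma$ is
\[
g\ge\lambda\,(c_0/4-8\rho a-4\rho a^2)\ge\lambda\,(c_0/4-12u)\ge c_0\lambda/8 .
\]
Consequently $\op{\tilde P-P}\le32\sqrt{C_0}\,u/c_0$.

\medskip\noindent\textbf{Privacy error.}
Comparing the definition of $\alpha$ with \eqref{eq:rate} gives $\alpha^2p\le8u^2$, so $\op Z\le\sqrt2\,\alpha\op N\le12u$. By the definition of $P_j$, and because $\tilde P$ has rank $r$,
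\[
\op{(I-P_j)(\tilde P+Z)}=s_{r+1}(\tilde P+Z)\le\op Z .
\]
Hence $\op{P_j-\tilde P}=\op{(I-P_j)\tilde P}\le2\op Z\le24u$. Adding the two errors proves part (b). \qed

\section{Technical Lemmas}\label{sec:tech}

\begin{lemma}\label{lem:sin}
Let $A\in\RR^{p\times p}$ be positive semidefinite, and suppose that $g:=s_r(U^\top AU)-\op{\Up^\top A\Up}>0$. Then
\[
\op{\svd_r(A)-P}\le\frac{\op{\Up^\top AU}}{g},\qquad
\fro{\svd_r(A)-P}^2\le\frac{2\fro{\Up^\top AU}^2}{g^2}.
\]
\end{lemma}

\begin{proof}
Let $Q=I-\svd_r(A)$ and $T=QU$. Since $QA=QAQ$ and $UU^\top=I-\Up\Up^\top$,
\[
T\,(U^\top AU)=(QA)\,T-Q\Up\,(\Up^\top AU).
\]
By the Courant--Fischer formula, $\op{QA}=s_{r+1}(A)\le\op{\Up^\top A\Up}$. If $|\cdot|$ denotes either the spectral or the Frobenius norm, it follows that
\[
s_r(U^\top AU)\,|T|\le\op{\Up^\top A\Up}\,|T|+|\Up^\top AU| .
\]
Rearrange and apply \eqref{eq:angles}.
\end{proof}

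\begin{lemma}\label{lem:sum}
Let $B_1,\dots,B_m$ be independent random $d\times r$ matrices such that $OB_j\eqd B_j$ for every fixed $O\in\OO^{d\times d}$. Suppose that $\op{B_j}\le b_j$ for constants $b_j>0$, and set $v=\sum_jb_j^2$. Then
\[
\PP\Big(\Big\|\sum_jB_j\Big\|_{\rm F}^2>12rv\Big)\le e^{-dr/2}.
\]
\end{lemma}

\begin{proof}
Take $d\times d$ standard Gaussian matrices $G_1,\dots,G_m$, independent of each other and of the $B_j$. Write $G_j=O_jS_j$ with $O_j$ orthogonal and $S_j=(G_j^\top G_j)^{1/2}$. The law of $G_j$ is invariant under left rotations, so $O_j$ is Haar distributed and independent of $S_j$. It is also invariant under right rotations, so $\EE S_j=\gamma I_d$ for a scalar $\gamma$.

Let $\xi$ be a uniformly chosen singular value of $G_1$. Then $\EE\xi=\gamma$, $\EE\xi^2=d$, and
\[
\EE\xi^4=d^{-1}\EE\fro{G_1^\top G_1}^2=d(d+2)+(d-1)d\le3d^2 .
\]
H\"older's inequality $(\EE\xi^2)^3\le(\EE\xi)^2\,\EE\xi^4$ gives $\gamma^2\ge d/3$.

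By the assumed invariance and independence,
\[
\gamma\sum_jB_j\eqd\gamma\sum_jO_jB_j=\EE\Big[\sum_jG_jB_j\;\Big|\;(O_j,B_j)_{j\in[m]}\Big].
\]
Given the $B_j$, the $d$ rows of $\sum_jG_jB_j$ are independent centered Gaussian vectors with covariance $\sum_jB_j^\top B_j\preceq vI_r$. The squared Frobenius norm of this matrix is therefore stochastically at most $v\chi^2_{dr}$. Jensen's inequality for the convex function $\exp(\fro{\cdot}^2/(4v))$ now gives
\[
\EE\exp\Big(\frac{\gamma^2}{4v}\Big\|\sum_jB_j\Big\|_{\rm F}^2\Big)
\le\EE\exp\Big(\frac1{4v}\Big\|\sum_jG_jB_j\Big\|_{\rm F}^2\Big)
\le\EE\,e^{\chi^2_{dr}/4}=2^{dr/2}.
\]
By Markov's inequality, the probability in the statement is at most $2^{dr/2}e^{-3\gamma^2r}\le2^{dr/2}e^{-dr}\le e^{-dr/2}$.
\end{proof}

\begin{lemma}[{\citealp[Theorem~II.13]{davidson2001}}]\label{lem:gauss}
Let $\Gamma$ be a standard Gaussian matrix of size $k\times l$ or $l\times k$, where $k\le l$. For every $t\ge0$,
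\[
\PP\big(\op\Gamma>\sqrt l+\sqrt k+t\big)\le e^{-t^2/2},\qquad
\PP\big(s_k(\Gamma)<\sqrt l-\sqrt k-t\big)\le e^{-t^2/2}.
\]
\end{lemma}

\end{document}
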